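\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dom}{{\mathcal O}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UU}{{\mathfrak U}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\SOL}{{\mathcal S}}
\newcommand{\XX}{{\mathcal X}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Stochastic cross-diffusion beyond parabolicity]{Global solutions for a
stochastic population cross-diffusion system beyond parabolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
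A stochastic population system with quadratic transition rates is studied
without any bound on the strength of cross-diffusion. The diffusion matrix may
then have a negative eigenvalue, and the equations are of forward-backward type.
For two species, global nonnegative martingale solutions are shown to exist for
all positive coefficients, all nonnegative square integrable data, and every
space dimension. They are functions, not Young measures, and take values only in
the stable phases. For any number of species in detailed balance, an arbitrarily
small rough random perturbation of the linear diffusion coefficients leads to a
well-posed problem: for almost every environment and linear multiplicative
noise, there is exactly one global solution with square integrable flux and
values in the ground states. The proofs use a spatially rough rule for choosing
between the phases, compensated compactness with state-dependent multipliers,
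and a Baire category argument.
\end{abstract}

\keywords{Cross-diffusion, forward-backward parabolic systems, martingale
solutions, random environment, compensated compactness, Baire category.}

\subjclass[2020]{60H15, 35R60, 35K40, 35R25, 92D25}

\maketitle


\section{Introduction}

Individuals that avoid crowding leave their position at a rate which increases
with the local population densities. Linear rates lead to the
Shigesada-Kawasaki-Teramoto system \cite{SKT79}. Dhariwal, J\"ungel, and Zamponi
\cite{DJZ19} considered quadratic rates in a random environment and constructed
global martingale solutions when cross-diffusion is weak compared with
self-diffusion. They point out that no better conditions on the coefficients
were available, even without noise. Our aim is to solve the equations when
cross-diffusion is arbitrarily strong.

The densities $u=(u_1,\ldots,u_n)$ are governed by
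\begin{equation}\label{1.eq}
  du_i-\Delta P_i(u)dt=\sigma_i(u)dW(t),\quad
  P_i(u)=u_i\bigg(a_{i0}+\sum_{j=1}^n a_{ij}u_j^2\bigg)
  \quad\mbox{in }Q=\dom\times(0,T),
\end{equation}
together with
\begin{equation}\label{1.bic}
  \na P_i(u)\cdot\nu=0\quad\mbox{on }\pa\dom\times(0,T),\qquad
  u_i(0)=u_i^0\quad\mbox{in }\dom,\quad i=1,\ldots,n.
\end{equation}
Here $\dom\subset\R^d$ ($d\ge1$) is a bounded connected Lipschitz domain with
outer normal $\nu$, $T>0$ is arbitrary, $a_{i0}\ge0$, and $a_{ij}>0$. The
diffusion matrix is $A=DP$. If $n=2$, its determinant is the sum of
$$
  3a_{11}a_{21}u_1^4+3a_{22}a_{12}u_2^4+(9a_{11}a_{22}-3a_{12}a_{21})u_1^2u_2^2
$$
and of nonnegative terms of lower degree. It is therefore negative on an
unbounded open set of positive densities exactly when
\begin{equation}\label{1.strong}
  a_{12}a_{21}>9a_{11}a_{22}.
\end{equation}
At such densities, one component of the linearized system solves the backward
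heat equation. Entropy estimates for $\na u$ are not available, and neither is
the local theory of Amann \cite{Ama93}.

\subsection{Gradient-flow structure}

We always assume detailed balance: $\pi_ia_{ij}=\pi_ja_{ji}$ for some
$\pi_1,\ldots,\pi_n>0$. This is no restriction if $n=2$. Replacing $u_i$ by
$\sqrt{\pi_i}u_i$, we may and do suppose that $(a_{ij})$ is symmetric. Then
\begin{equation}\label{1.Phi}
  P=\na\Phi,\qquad \Phi(w)=\frac12\sum_{i=1}^na_{i0}w_i^2
  +\frac14\sum_{i,j=1}^na_{ij}w_i^2w_j^2,
\end{equation}
and the drift in \eqref{1.eq} is the $H^{-1}$ gradient flow of
$\int_\dom\Phi(u)dx$. The weak cross-diffusion conditions make $\Phi$ convex.
Without them, different densities $w$ can share the same pressure $z=P(w)$. We
call them the {\em phases at $z$}. The {\em ground states at $z$} are the global
minimizers of $w\mapsto\Phi(w)-z\cdot w$.

If $\Phi$ is replaced by its convex envelope $\Phi^{**}$, the problem becomes
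monotone. Its solution, however, is in general a mixture: on a set of positive
measure, $u$ is a proper convex combination of several ground states, and the
pressure differs from $P(u)$. Such a function does not solve \eqref{1.eq}. The
task is to get rid of the mixtures.

\subsection{State of the art}

For rates of power $s>1$ and without noise, global existence was proved by
Desvillettes, Lepoutre, Moussa, and Trescases \cite{DLMT15} for two species if
$(s-1)^2a_{12}a_{21}\le(s+1)^2a_{11}a_{22}$. For $s=2$, this is the negation of
\eqref{1.strong}. Chen, Daus, and J\"ungel \cite{CDJ18} treated $n$ species under
related conditions, and these conditions are the basis of the stochastic result
of \cite{DJZ19}.\footnote{In the arXiv version of \cite{DJZ19}, the second
alternative condition contains $a_{ij}+a_{ji}-2\sqrt{a_{ij}a_{ji}}$, whereas the
condition of \cite{CDJ18} gives $a_{ij}+a_{ji}-\sqrt{a_{ij}a_{ji}}$. As printed,
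it would admit every symmetric matrix. The proof needs a positive definite
diffusion matrix and does not apply under \eqref{1.strong}.}
A weak cross-diffusion condition also appears in the recent nonlocal model of
\cite{HJP26}. Other progress concerns parabolic systems: martingale solutions for
volume-filling models \cite{DHJKN19} and for linear rates \cite{BHJ22}, global
classical solutions for two species with linear rates \cite{BGZ26}, and weak
solutions for three species beyond detailed balance \cite{DuHu26}.

Scalar forward-backward equations have a long history. H\"ollig \cite{Hol83},
Zhang \cite{Zha06}, and Kim and Yan \cite{KiYa15} constructed weak solutions by
explicit or convex integration methods, and Plotnikov \cite{Plo94} described the
Young measures arising from a viscous regularization. For systems, Young measure
solutions are constructed in \cite{CaSu19}, and convex integration yields
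irregular solutions for particular data \cite{GKY26}. Convexified problems with
noise belong to the theory of monotone inclusions \cite{BaDa02,GeTo14}. We know
of no published result that provides global function-valued solutions to
\eqref{1.eq}--\eqref{1.bic} for general data under \eqref{1.strong}, even if
$\sigma=0$.

\subsection{Stochastic framework and main results}

Functions take values in $\R^n$ unless stated otherwise. We write $\|\cdot\|_p$
for the norm of $L^p(\dom)$, $(\cdot,\cdot)$ for the $L^2$ pairing, and
$V=H^1(\dom)$. Let $W$ be a cylindrical Wiener process on a separable Hilbert
space $\UU$ with orthonormal basis $(\mathfrak e_k)$, and let
$\mathcal L_2$ denote the Hilbert-Schmidt operators. For
$\sigma:L^2(\dom)\to\mathcal L_2(\UU;L^2(\dom))$, we define the functions
$|\sigma_i(u)|^2=\sum_k|\sigma_i(u)\mathfrak e_k|^2$ and
$|\sigma(u)|^2=\sum_i|\sigma_i(u)|^2$ on $\dom$. Our standing assumption is
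\begin{equation}\label{1.sigma}
  \|\sigma(u)-\sigma(v)\|_{\mathcal L_2(\UU;L^2(\dom))}\le C\|u-v\|_2,\qquad
  \big\||\sigma(u)|\big\|_4\le C(1+\|u\|_4).
\end{equation}
For nonnegativity and for uniqueness we use, respectively,
\begin{align}
  &|\sigma_i(u)|\le C|u_i|\quad\mbox{a.e.\ in }\dom,\ i=1,\ldots,n,
  \label{1.sigma2}\\
  &\|\sigma(u)-\sigma(v)\|_{\mathcal L_2(\UU;V')}\le C\|u-v\|_{V'}.
  \label{1.sigma3}
\end{align}
Environmental noise $\sigma_i(u)\mathfrak e_k=u_ig_{ik}$ with
$\sum_{i,k}\|g_{ik}\|_{W^{1,\infty}}^2<\infty$ satisfies all three conditions,
whatever its intensity. Conditions \eqref{1.sigma}--\eqref{1.sigma2} also hold
for $s_i(u)g_{ik}$ if $s_i$ is Lipschitz, $s_i=0$ on $\{u_i=0\}$, and
$\sum_{i,k}\|g_{ik}\|_\infty^2<\infty$.

\begin{definition}\label{def.sol}
A {\em martingale solution} to \eqref{1.eq}--\eqref{1.bic} consists of a
stochastic basis, a cylindrical Wiener process $W$ on it, and a predictable
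$L^2(\dom)$-valued process $u\in L^4(\Omega\times Q)$ such that, for almost every
$(\omega,t)$, the function $Z(t)=\int_0^tP(u(s))ds$ belongs to $V$ and
\begin{equation}\label{1.weak}
  (u(t),\phi)=(u^0,\phi)-(\na Z(t),\na\phi)
  +\bigg(\int_0^t\sigma(u)dW,\phi\bigg)\quad\mbox{for all }\phi\in V.
\end{equation}
\end{definition}

If $\phi$ is smooth and $\na\phi\cdot\nu=0$, the diffusion term equals
$\int_0^t(P(u),\Delta\phi)ds$. This is the very weak formulation used in
\cite{CDJ18,DLMT15}. The first result removes all restrictions on the
coefficients for two species.

\begin{theorem}[Existence for all coefficients]\label{thm.ex}
Let $n=2$, let $a_{i0}\ge0$ and $a_{ij}>0$ be arbitrary constants, let
$u^0\in L^2(\dom)$, and assume \eqref{1.sigma}. For every $\eps>0$, there is a
martingale solution to \eqref{1.eq}--\eqref{1.bic} such that
$$
  A(u)\mbox{ is positive semidefinite and }\Phi(u)\le\Phi^{**}(u)+\eps
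  \quad\mbox{a.e.\ in }\Omega\times Q.
$$
If $u_1^0,u_2^0\ge0$ and \eqref{1.sigma2} holds, the solution can be chosen
nonnegative.
\end{theorem}

The datum may lie entirely in the backward region. The solution then splits into
the stable phases at once.

In the second result, the habitat is heterogeneous: $a_{i0}=a_{i0}(x)$. Then $P$,
$\Phi$, and $\Phi^{**}$ (the envelope in $w$) depend on $x$ as well.

\begin{definition}\label{def.rough}
A function $a_0=(a_{10},\ldots,a_{n0})\in L^\infty(\dom;[0,\infty)^n)$ is
{\em rough} if there are no index $i$, constant $L$, and set $E\subset\dom$ of
positive measure such that
$$
  |a_{i0}(x)-a_{i0}(y)|\le L\bigg(|x-y|+\sum_{j\neq i}|a_{j0}(x)-a_{j0}(y)|\bigg)
  \quad\mbox{for all }x,y\in E.
$$
\end{definition}

\begin{theorem}[Well-posedness in a rough environment]\label{thm.env}
Let $n\ge1$, let $a_{ij}>0$ satisfy detailed balance, let $a_0$ be rough, let
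$u^0\in L^4(\dom)$, and assume \eqref{1.sigma}. Then there is a martingale
solution to \eqref{1.eq}--\eqref{1.bic} with
\begin{equation}\label{1.class}
  \na P(x,u)\in L^2(\Omega\times Q),\qquad
  \Phi(x,u)=\Phi^{**}(x,u)\quad\mbox{a.e.\ in }\Omega\times Q.
\end{equation}
It can be chosen nonnegative if $u_i^0\ge0$ for all $i$ and \eqref{1.sigma2}
holds. If \eqref{1.sigma3} holds, then on every stochastic basis carrying $W$
there is exactly one solution satisfying \eqref{1.class}, and the time-discrete
scheme of section \ref{sec.scheme} converges to it in probability in $L^3(Q)$.
\end{theorem}

\begin{proposition}[Random environments are rough]\label{prop.fbm}
Let $g_1,\ldots,g_n$ be independent fractional Brownian fields on $\R^d$ with
Hurst index $s\in(0,1)$, and let $\alpha_1,\ldots,\alpha_n,\delta>0$. Then
$a_{i0}=\alpha_i\exp(\delta g_i)$ defines a rough function almost surely.
\end{proposition}

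Thus, arbitrarily weak disorder, of any H\"older regularity below one, turns
the forward-backward system into a well-posed problem in the class
\eqref{1.class}.

\begin{remark}[Scope of the results]\rm
(i) Let $\sigma=0$, and let $a_0$ and $u^0$ be constant with $\det A(u^0)<0$ and
$n=2$. Then $u\equiv u^0$ is a solution, and Theorem \ref{thm.ex} gives a
different one. So uniqueness fails in the class of Definition \ref{def.sol}.

(ii) Roughness cannot be dropped from Theorem \ref{thm.env}. In the situation of
(i), the constant $u^0$ also solves the convexified problem. The argument of
section \ref{sec.uniq} shows that a solution in the class \eqref{1.class} would
equal $u^0$, which is impossible since $\Phi(u^0)>\Phi^{**}(u^0)$.

(iii) The solutions may jump between phases, so we do not obtain the regularity
$u\in L^2(0,T;V)$ of \cite{DJZ19}. In Theorem \ref{thm.ex}, only the time
integral of $P(u)$ is shown to lie in $V$. The $L^4$ bound in \eqref{1.sigma} is
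not required in \cite{DJZ19}.

(iv) The assumption $n=2$ enters through Lemma \ref{lem.wells}, which says that
at most two stable phases coexist. We do not settle the case of constant
coefficients with $n\ge3$, nor that of strong cross-diffusion without detailed
balance. \qed
\end{remark}

\subsection{Ideas of the proofs}

We solve an inclusion $du=\Delta z\,dt+\sigma(u)dW$, $u\in G(\theta(x),z)$. The
set $G(\theta,z)$ consists of one phase at $z$, except for threshold pressures,
where it also contains mixtures. The parameter $\theta$ moves the threshold. If
$\theta$ is much rougher in $x$ than $z$ can be, then $z$ meets the threshold too
rarely for mixtures to occur.

In Theorem \ref{thm.env}, the parameter is the environment $a_0$, and $G$ is the
convex hull of the ground states. The energy estimate gives $z(t)\in V$, and the
threshold is contained in countably many Lipschitz hypersurfaces (a special case
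of a theorem of Zaj\'{\i}\v{c}ek \cite{Zaj79}). This excludes mixtures. The
effect is reminiscent of the rounding of first-order phase transitions by
quenched disorder \cite{AiWe90,ImMa75}, although here it is local and holds in
every dimension.

In Theorem \ref{thm.ex}, the equation must not be changed. We keep the phases and
move only the pressure at which the system switches between them, so that
slightly metastable states are admitted. The shift has to vanish at the critical
point where the two phases merge. It therefore depends on $z$, and monotonicity
and the energy estimate are lost. What survives is an inequality
$$
  (u-\bar u)\cdot H(z-\bar z)>0\quad\mbox{for }z\neq\bar z,
$$
with a symmetric matrix $H$ that depends on $\theta$ and on the base point
$\bar z$. This is enough for compensated compactness in the sense of Murat and
Tartar \cite{Tar79}, since $H$ can be chosen after the Young measure has been
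formed. (See \cite{Jac21,Skr26} for other uses of compensated compactness in
cross-diffusion.) A quantitative version of the inequality shows that a small,
rapid oscillation of $\theta$ suppresses most mixtures. Baire's theorem then
gives one deterministic continuous function $\theta$ that suppresses all of them,
for all data and all noise paths at once. Category arguments are classical for
differential inclusions \cite{DaMa99}. Here they act on the selection rule and
not on the solution, so adaptedness causes no difficulty.

Both theorems are proved in section \ref{sec.ex} with one approximation scheme.
The results that we quote are stated in Appendix \ref{app}.


\section{Proofs of the main results}\label{sec.ex}

\subsection{Algebraic properties}

Fix an upper bound $b_*$ for the coefficients $a_{i0}$. For $b\in[0,b_*]^n$, let
$\Phi_b$ be the function \eqref{1.Phi} with $a_0=b$. We omit $b$ when it is
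fixed. Set
$$
  \Psi(z)=\max_{w\in\R^n}\big(z\cdot w-\Phi(w)\big),
$$
and let $\WW(z)$ be the set of maximizers, that is, of ground states. The
{\em excess} of a phase $w$ at $z$ is $\Psi(z)-z\cdot w+\Phi(w)\ge0$. For two
pressures $z,\bar z$ we write
$$
  r=|z-\bar z|,\qquad \Lambda=(1+|z|+|\bar z|)^{2/3}.
$$
The constants $c,C>0$ may change from line to line and are uniform in $b$.

\begin{lemma}\label{lem.basic}
If $u$ is a convex combination of phases at $z$, then
\begin{equation}\label{2.growth}
  \operatorname{sign}u_i=\operatorname{sign}z_i,\qquad |u|^3\le C|z|,\qquad
  u\cdot z\ge c|z|^{4/3}-C.
\end{equation}
There is $c_0>0$ with the following property. If the excess of these phases is
at most $\delta$, and $\bar u$, $\bar z$, $\bar\delta$ are related in the same
way, then
\begin{equation}\label{2.mono}
  (u-\bar u)\cdot(z-\bar z)\ge c_0r^2/\Lambda-\delta-\bar\delta.
\end{equation}
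Moreover, $|D^2\Phi(w)|\le\Lambda/c_0$ for every phase $w$ at a point of the
segment $[z,\bar z]$.
\end{lemma}

\begin{proof}
For a single phase, \eqref{2.growth} follows from the form of $P$ and from
$w\cdot P(w)\ge c|w|^4$, $|P(w)|\le C(1+|w|^3)$. It is preserved by convex
combinations. All phases at points of $[z,\bar z]$ satisfy
$|w|\le C\Lambda^{1/2}$. We can thus choose $c_0\le1$ such that
$|D^2\Phi|\le\Lambda/c_0$ within distance $\Lambda^{1/2}$ of them. Let $w$ be a
phase at $z$ with excess at most $\delta$, and let $k=c_0(\bar z-z)/\Lambda$.
Then $|k|\le\Lambda^{1/2}$, and Taylor's formula gives
$$
  \Psi(\bar z)\ge\bar z\cdot(w+k)-\Phi(w+k)
  \ge\Psi(z)-\delta+w\cdot(\bar z-z)+\frac{c_0r^2}{2\Lambda}.
$$
We average over $w$ and add the inequality with the roles of $z$ and $\bar z$
exchanged.
\end{proof}

By \eqref{2.growth}, we can fix $\kappa\in(0,1)$ such that
\begin{equation}\label{2.kappa}
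  u\cdot Hz\ge-C\quad\mbox{whenever $u$, $z$ are as above and }|H-I|\le\kappa.
\end{equation}

\begin{lemma}[Two stable phases]\label{lem.wells}
Let $n=2$, and let $U$ be the set of all $z$ at which there are more than two
phases. Then $U$ is open and $0\notin U$. If $z\notin U$, the set $\WW(z)$ is a
singleton. There are smooth functions $w_\pm:U\to\R^2$ such that $w_\pm(z)$ are
distinct phases at $z$, $D^2\Phi(w_\pm)$ is positive definite, and
$\WW(z)\subset\{w_+(z),w_-(z)\}$.
\end{lemma}

\begin{proof}
If $z_1=0$, then $w_1=0$ and $w_2$ is uniquely determined, and likewise if
$z_2=0$. Since $\Phi$ is even in each variable, it remains to consider
$z_1,z_2>0$. All phases are then positive. For $y>0$, set
$$
  f_i(y)=\big(z_iy^{-1/2}-a_{i0}-a_{ii}y\big)/a_{12},\quad i=1,2.
$$
The phases correspond, through $w_1^2=y$ and $w_2^2=f_1(y)$, to the fixed points
of $f=f_2\circ f_1$ in the interval $\{f_1>0\}$. At such a point,
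$f'=\pa_{11}\Phi\,\pa_{22}\Phi/(\pa_{12}\Phi)^2$. Hence $f'=1$ if and only if
$\det D^2\Phi=0$.

We count the fixed points with the Schwarzian derivative
$\mathsf Sf=f'''/f'-\frac32(f''/f')^2$, as in \cite{Sin78}. With
$k=z_i/(z_i+2a_{ii}y^{3/2})\in(0,1)$, we find
$$
  \mathsf Sf_i=\frac{1}{y^2}\bigg(\frac{15}{4}k-\frac{27}{8}k^2\bigg)>0 .
$$
Thus $\mathsf Sf=(\mathsf Sf_2\circ f_1)(f_1')^2+\mathsf Sf_1>0$. As $f'>0$ and
$((f')^{-1/2})''=-\frac12(f')^{-1/2}\mathsf Sf$, the function $(f')^{-1/2}$ is
strictly concave, and $f'=1$ at no more than two points. By Rolle's theorem,
there are at most three phases. If there are three, both of these points lie
strictly between fixed points, so all three phases are nondegenerate. In
particular, $U$ is open.

Finally, let $g(w_1)=\min_{w_2}(\Phi(w)-z\cdot w)$. The minimizer is unique and
positive, so $g$ is smooth. It is coercive, its critical points are the first
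components of the phases, and $g''=\det D^2\Phi/\pa_{22}\Phi$. Two global minima
of $g$ enclose a local maximum, which forces $z\in U$. For $z\in U$, the three
critical points are a minimum, a maximum, and a minimum. We let $w_+$ and $w_-$
be the phases at the two minima, with $|w_{+,1}|>|w_{-,1}|$. They are smooth by
the implicit function theorem.
\end{proof}

We now define a compact parameter set $\Theta$ and sets $G(\theta,z)$ for
$\theta\in\Theta$, $z\in\R^n$.

\medskip\noindent{\bf Case I (Theorem \ref{thm.ex}).}
Here $n=2$, $a_0$ is constant, and $\Theta=[0,1]$. On $U$, we set
$$
  \Psi_\pm=z\cdot w_\pm-\Phi(w_\pm),\qquad F=\Psi_+-\Psi_-,\qquad e=w_+-w_-.
$$
Then $\Psi=\max\{\Psi_+,\Psi_-\}$, $\na\Psi_\pm=w_\pm$, and
$D^2\Psi_\pm=D^2\Phi(w_\pm)^{-1}$. The function
$\rho(z)=\frac14\min\{1,\operatorname{dist}(z,\R^2\setminus U)\}$ has Lipschitz
constant $1/4$. For $z\in U$, the closed ball $B(z)$ with center $z$ and radius
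$2\rho(z)$ lies in $U$. To a scalar function $\eta\in C^\infty(U)$ we associate
the symmetric matrix
$$
  S=\frac{\na\eta\cdot e}{|e|^4}\,e\otimes e
  -\frac{\na\eta\otimes e+e\otimes\na\eta}{|e|^2},
  \qquad\mbox{which satisfies}\quad Se=-\na\eta.
$$
Let $c_1\in(0,\kappa]$ be a small constant, to be fixed in Lemma \ref{lem.key}.
We choose $\eta>0$ on $U$ such that, for all $z\in U$,
\begin{equation}\label{2.eta}
\begin{gathered}
  \eta(z)\le\min\bigg\{\eps,\frac{c_1\rho(z)^2}{1+|z|}\bigg\},\qquad
  |S(z)|\le\frac{c_1\rho(z)}{1+|z|},\\
  |S(z)|\max_{B(z),\,\pm}|Dw_\pm|+\max_{B(z)}|D^2\eta|\le\frac{c_1}{1+|z|}.
\end{gathered}
\end{equation}
To obtain it, take $\eta=\sum_{j\ge1}\eps_j\eta_j$, where $(\eta_j)$ is a locally
finite smooth partition of unity with compact supports in $U$. Each $\eta_j$
contributes to the left-hand sides only on a compact subset of $U$. For small
$\eps_j>0$, its contribution is at most $2^{-j}$ times the right-hand sides. We
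extend $\eta$ and $S$ by zero.

Let $F_\theta=F-\theta\eta$. We set $G(\theta,z)=\WW(z)$ for $z\notin U$. For
$z\in U$, the set $G(\theta,z)$ consists of all
\begin{equation}\label{2.chi}
  u=w_-(z)+\chi e(z),\quad\mbox{where}\quad
  \begin{cases}\chi=1&\mbox{if }F_\theta(z)>0,\\
  \chi\in[0,1]&\mbox{if }F_\theta(z)=0,\\
  \chi=0&\mbox{if }F_\theta(z)<0.\end{cases}
\end{equation}
The phases that enter $u$ with positive weight have excess at most $\eta(z)$. We
call $u$ {\em pure} if $z\notin U$ or $\chi\in\{0,1\}$.

\medskip\noindent{\bf Case II (Theorem \ref{thm.env}).}
Here $\Theta=[0,b_*]^n$ and $G(\theta,z)=\conv\WW_\theta(z)$, where $\WW_\theta$
belongs to $\Phi_\theta$. We call $u\in G(\theta,z)$ {\em pure} if $G(\theta,z)$
is a singleton.

\medskip
In both cases, the sets $G(\theta,z)$ are nonempty, compact, and convex, and
\eqref{2.growth} holds on them. The graph $\{(\theta,u,z):u\in G(\theta,z)\}$ is
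closed. This follows from the fact that limits of phases with vanishing excess
are ground states; in Case I, we also use that $\eta\to0$ at $\pa U$. A pure
element $u$ is an extreme point of $G(\theta,z)$ and a local minimizer of
$\Phi(w)-z\cdot w$. Since $\Phi^{**}(u)\ge z\cdot u-\Psi(z)$, it satisfies
\begin{equation}\label{2.pure}
  z=P(u),\qquad D^2\Phi(u)\ge0,\qquad
  \Phi(u)-\Phi^{**}(u)\le\begin{cases}\eps&\mbox{in Case I},\\
  0&\mbox{in Case II}.\end{cases}
\end{equation}

The next lemma is the substitute for monotonicity.

\begin{lemma}\label{lem.key}
Let $H_\theta=I+\theta S(\bar z)$ in Case I and $H_\theta=I$ in Case II. If $c_1$
is small enough, then for all $u\in G(\theta,z)$ and $\bar u\in G(\theta,\bar z)$,
\begin{equation}\label{2.key}
  (u-\bar u)\cdot H_\theta(z-\bar z)\ge\frac{c_0r^2}{2\Lambda}+\Gamma.
\end{equation}
Here $\Gamma=|\chi-\bar\chi||F_\theta(\bar z)|$ if we are in Case I,
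$\bar z\in U$, and $z\in B(\bar z)$, with $\chi$, $\bar\chi$ given by
\eqref{2.chi}. Otherwise $\Gamma=0$.
\end{lemma}

\begin{proof}
Case II is \eqref{2.mono}. In Case I, suppose first that $r>2\rho(\bar z)$. Then
also $r\ge\rho(z)$. Since $\Lambda\le\Lambda^{3/2}\le1+2|z|+r$, we have
\begin{equation}\label{2.far}
  \frac{r^2}{\Lambda}\ge\frac{r^2}{1+2|z|+r}\ge\frac{\rho(z)^2}{2(1+|z|)},
\end{equation}
and the same holds with $\bar z$ in place of $z$. Hence
$\eta(z)+\eta(\bar z)\le4c_1r^2/\Lambda$. Furthermore,
$|u-\bar u|\le C\Lambda^{1/2}$ and \eqref{2.eta} give
$$
  |S(\bar z)||u-\bar u|r\le C|S(\bar z)|(1+2|\bar z|+r)\frac{r}{\Lambda}
  \le Cc_1\frac{r^2}{\Lambda}.
$$
For small $c_1$, the claim follows from \eqref{2.mono}.

If $r\le2\rho(\bar z)$ and $\bar z\notin U$, then $r=0$ and there is nothing to
prove. So let $\bar z\in U$ and $z\in B(\bar z)$. Set $\Psi_\chi=\Psi_-+\chi F$,
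so that $u=\na\Psi_\chi(z)$ and $\bar u=\na\Psi_{\bar\chi}(\bar z)$. Then
\begin{align*}
  (u-\bar u)\cdot(z-\bar z)
  &=\big[\Psi_\chi(\bar z)-\Psi_\chi(z)-u\cdot(\bar z-z)\big]
  +\big[\Psi_{\bar\chi}(z)-\Psi_{\bar\chi}(\bar z)-\bar u\cdot(z-\bar z)\big]\\
  &\phantom{xx}{}+(\chi-\bar\chi)\big(F(z)-F(\bar z)\big).
\end{align*}
By Lemma \ref{lem.basic}, $D^2\Psi_\pm\ge(c_0/\Lambda)I$ on $[z,\bar z]$, so each
bracket is at least $c_0r^2/(2\Lambda)$. Next, we write
$u-\bar u=\na\Psi_\chi(z)-\na\Psi_\chi(\bar z)+(\chi-\bar\chi)e(\bar z)$. Using
$Se=-\na\eta$, the last bound in \eqref{2.eta}, and $\Lambda\le2(1+|\bar z|)$, we
obtain
$$
  \theta(u-\bar u)\cdot S(\bar z)(z-\bar z)
  \ge-\theta(\chi-\bar\chi)\big(\eta(z)-\eta(\bar z)\big)-2c_1r^2/\Lambda.
$$
Adding these relations yields
$$
  (u-\bar u)\cdot H_\theta(z-\bar z)\ge(c_0-2c_1)\frac{r^2}{\Lambda}
  +(\chi-\bar\chi)\big(F_\theta(z)-F_\theta(\bar z)\big).
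$$
The last term is at least $\Gamma$ by \eqref{2.chi}. For instance, if
$F_\theta(\bar z)>0$ and $\chi\neq\bar\chi$, then $\chi<1=\bar\chi$ and
$F_\theta(z)\le0$.
\end{proof}


\subsection{Time-discrete approximation}\label{sec.scheme}

Let $\theta:\dom\to\Theta$ be measurable. In Case II we take $\theta=a_0$. In
Case I, the function $\theta$ is chosen in section \ref{sec.mix}. We denote by
$\Delta:V\to V'$ the weak Neumann Laplacian.

\begin{lemma}\label{lem.step}
Let $\tau>0$. There is a Borel map
$L^2(\dom)\ni f\mapsto(u,z)\in L^2(\dom)\times V$ such that
\begin{equation}\label{2.step}
  u-\tau\Delta z=f,\qquad u(x)\in G(\theta(x),z(x))\quad\mbox{for a.e.\ }x.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_\delta(\theta,z)$ be the mollification in $z$, at scale $\delta\le1$, of a
Borel selection of $G$. It satisfies $|g_\delta|^3\le C(1+|z|)$ and
$g_\delta\cdot z\ge c|z|^{4/3}-C$. The map
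$z\mapsto(I-\tau\Delta)^{-1}(f+z-g_\delta(\theta,z))$ is continuous and compact
on $L^2(\dom)$. If $z$ equals $\lambda\in[0,1]$ times its image, then
$$
  \tau\|\na z\|_2^2+(1-\lambda)\|z\|_2^2+\lambda\big(c\|z\|_{4/3}^{4/3}-C\big)
  \le\lambda\|f\|_2\|z\|_2\le C\lambda\|f\|_2\big(\|\na z\|_2+\|z\|_{4/3}\big).
$$
This bounds $z$ in $V$ in terms of $\tau$ and $\|f\|_2$. Schaefer's theorem gives
a fixed point $z_\delta$. Along a sequence $\delta\to0$, we have $z_\delta\to z$
weakly in $V$ and a.e., and $g_\delta(\theta,z_\delta)\rightharpoonup u$ in
$L^2(\dom)$. As $G$ has a closed graph and convex values, the distance from
$g_\delta(\theta,z_\delta)$ to $G(\theta,z)$ tends to zero a.e. Hence $(u,z)$
solves \eqref{2.step}.

The same bound and limit argument show that the map from $f$ to the set of all
admissible $z$ is upper semicontinuous with compact values in $L^2(\dom)$. It has
a Borel selection by the Kuratowski--Ryll-Nardzewski theorem, and
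$u=f+\tau\Delta z$.
\end{proof}

Let $N\in\N$, $\tau=T/N$, and $t_m=m\tau$. In Case I, let $u_N^0$ be the datum
truncated componentwise at the levels $\pm\tau^{-1/4}$. In Case II, let
$u_N^0=u^0$. Then $u_N^0\to u^0$ in $L^2(\dom)$ and $\tau\|u_N^0\|_4^4\le C$.
Given $u_N^m$, we solve the equation with Lipschitz coefficient
\begin{equation}\label{2.sde}
  v_N(t)=u_N^m+\int_{t_m}^t\sigma(v_N)dW,\quad t_m\le t<t_{m+1},
\end{equation}
in $L^2(\dom)$. We then obtain $(u_N^{m+1},z_N^{m+1})$ from Lemma \ref{lem.step}
with $f=f_N^m:=v_N(t_{m+1}-)$. Set $M_N(t)=\int_0^t\sigma(v_N)dW$. For
$t\in(t_m,t_{m+1}]$, we define
$$
  u_N(t)=u_N^{m+1},\quad z_N(t)=z_N^{m+1},\quad \bar M_N(t)=M_N(t_{m+1}),\quad
  Z_N(t)=\int_0^{t_{m+1}}z_Nds.
$$
Summing over the steps gives
\begin{equation}\label{2.disc}
  u_N=u_N^0+\Delta Z_N+\bar M_N .
\end{equation}


\subsection{Uniform estimates}

For $f\in V'$, let $[f]$ be its mean value and $\mathcal Nf$ the solution with
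mean zero to $-\Delta\mathcal Nf=f-[f]$. Then
$\|f\|_*^2=\|\na\mathcal Nf\|_2^2+|[f]|^2$ defines an equivalent Hilbert norm on
$V'$, and
\begin{equation}\label{2.star}
  (\Delta z,f)_*=-(z,f-[f])\quad\mbox{for }z\in V,\ f\in L^2(\dom).
\end{equation}
We also need the space $\XX=W^{1/8,4}(0,T;L^4(\dom))$, with
$$
  \|M\|_\XX^4=\|M\|_{L^4(Q)}^4
  +\int_0^T\int_0^T\frac{\|M(t)-M(s)\|_4^4}{|t-s|^{3/2}}\,ds\,dt.
$$

\begin{lemma}[A priori estimates]\label{lem.est}
With a constant $C$ independent of $N$,
\begin{align}
  &\E\Big(\|u_N\|_{L^4(Q)}^4+\|z_N\|_{L^{4/3}(Q)}^{4/3}+\|\bar M_N\|_\XX^4\Big)
  \le C,\label{2.est1}\\
  &\E\Big(\|v_N-u_N(\cdot-\tau)\|_{L^2(Q)}^2+\|\bar M_N-M_N\|_{L^2(Q)}^2\Big)
  \le C\tau,\label{2.est2}
\end{align}
where $u_N(t)=u_N^0$ for $t\le0$. In Case II, also
$\E\|\na z_N\|_{L^2(Q)}^2\le C$.
\end{lemma}

\begin{proof}
We drop the index $N$ from the iterates. Let $\gamma(t)=1+\E\|u^m\|_4^4$ on
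$[t_m,t_{m+1})$. Applied for a.e.\ fixed $x$, the Burkholder-Davis-Gundy
inequality shows that
$$
  \E\bigg\|\int_s^t\sigma(v)dW\bigg\|_4^4
  \le C(t-s)\int_s^t\big(1+\E\|v\|_4^4\big)dt'
$$
for predictable $v$. Using this for the Picard iterates of \eqref{2.sde}, we get
$\E\|v_N(t)\|_4^4\le C\gamma(t)$, and therefore
\begin{equation}\label{2.incr}
  \E\|M_N(t)-M_N(s)\|_4^4\le C(t-s)\int_s^t\gamma\,dt'.
\end{equation}
Set $X_m=1+\tau\sum_{l=1}^m\E\|z^l\|_{4/3}^{4/3}$. By \eqref{2.growth},
$\int_0^{t_{m+1}}\gamma\,dt\le CX_m$. The mean value changes only through the
noise, so \eqref{2.incr} gives $\E|[u^{m+1}]|^4\le CX_m$. Taking the
$(\cdot,\cdot)_*$ product of \eqref{2.step} with $u^{m+1}$, and using
\eqref{2.star}, \eqref{2.growth}, and Young's inequality, we find
$$
  \|u^{m+1}\|_*^2+c\tau\|z^{m+1}\|_{4/3}^{4/3}
  \le\|f^m\|_*^2+C\tau\big(1+|[u^{m+1}]|^4\big).
$$
By the It\^o isometry,
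$\E\|f^m\|_*^2\le\E\|u^m\|_*^2+C\tau\gamma(t_m)^{1/2}$. Summation leads to
$$
  X_{m+1}\le CX_m^{1/2}+C\tau\sum_{l=0}^mX_l .
$$
Thus all $X_m$ are finite. Since $X_m\le X_{m+1}$, the first term on the right
can be absorbed, and the discrete Gronwall lemma gives $X_N\le C$.

This bounds $u_N$, $z_N$, and $\int_0^T\gamma\,dt$. Estimate \eqref{2.est2}
follows from the It\^o isometry. For $0<h<T$, each grid interval contributes to
$\bar M_N(t+h)-\bar M_N(t)$ only for $t$ in a set of measure at most $h$. So
\eqref{2.incr} implies
$$
  \int_0^{T-h}\E\|\bar M_N(t+h)-\bar M_N(t)\|_4^4dt\le Ch,
$$
which gives the bound in $\XX$.

In Case II, we have $\pa\Psi(z)=\conv\WW(z)$, so $u\in G(a_0(x),z)$ is equivalent
to $z\in\pa\Phi^{**}(x,u)$. For such a pair, write $u=\sum_j\lambda_jw_j$ with
$w_j\in\WW(z)$. Then $\Phi^{**}(u)=\sum_j\lambda_j\Phi(w_j)$, and
$|w_j|\le C(1+|u|)$ by \eqref{2.growth}. Consequently, for all $k\in\R^n$,
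$$
  \Phi^{**}(u+k)\le\sum_j\lambda_j\Phi(w_j+k)
  \le\Phi^{**}(u)+z\cdot k+C(1+|u|^2+|k|^2)|k|^2 .
$$
Let $\mathcal E(u)=\int_\dom\Phi^{**}(x,u)dx\ge0$. We insert $u=u^m$ and
$k=f^m-u^m$. The linear term has expectation zero, and \eqref{2.incr} yields
$\E\mathcal E(f^m)\le\E\mathcal E(u^m)+C\tau\gamma(t_m)$. On the other hand, by
convexity,
$$
  \mathcal E(u^{m+1})-\mathcal E(f^m)\le(z^{m+1},u^{m+1}-f^m)
  =-\tau\|\na z^{m+1}\|_2^2 .
$$
We sum over $m$ and use $\mathcal E(u^0)<\infty$.
\end{proof}


\subsection{Compensated compactness}

This subsection and the next one are deterministic. Let
$D_\tau y(t)=(y(t)-y(t-\tau))/\tau$ for $\tau>0$, and $D_0=\pa_t$. For measurable
$\theta:\dom\to\Theta$, $\tau\in\{0\}\cup\{T/N:N\in\N\}$, and $R>0$, let
$\SOL(\theta,\tau,R)$ be the set of pairs $(u,z)$ with $u\in G(\theta(x),z)$
a.e.\ in $Q$ for which there is $M\in\XX$ such that
$$
  \|z\|_{L^{4/3}(Q)}+\|M\|_\XX\le R,\qquad
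  D_\tau(u-M)=\Delta z\quad\mbox{in }\mathcal D'(\dom\times(\tau,T)).
$$
If $\tau>0$, we also require that $u-M$ is constant in time on each interval
$(t_m,t_{m+1}]$. No initial or boundary conditions are imposed. By
\eqref{2.growth}, $u$ is bounded in $L^4(Q)$ in terms of $R$.

\begin{lemma}\label{lem.cc}
Let $\tau_k\to0$, where $\tau_k=0$ is allowed, and let
$(u_k,z_k)\in\SOL(\theta_k,\tau_k,R)$. A subsequence of $(\theta_k,u_k,z_k)$
generates a Young measure supported in the graph of $G$. Denote its expectation
by $\langle\cdot\rangle$ and set $\bar z=\langle z\rangle$. Then
$\int_Q\langle|z|^{4/3}\rangle\le R^{4/3}$ and, for a.e.\ $(x,t)$,
\begin{equation}\label{2.cc}
  \big\langle(u-\bar u(\theta))\cdot H(z-\bar z)\big\rangle\le0
\end{equation}
for all symmetric $H$ with $|H-I|\le\kappa$ and all bounded Borel functions
$\bar u:\Theta\to\R^n$. Moreover, $\pa_t(\langle u\rangle-M)=\Delta\bar z$ for
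some $M$ with $\|\bar z\|_{L^{4/3}(Q)}+\|M\|_\XX\le R$.
\end{lemma}

\begin{proof}
We pass to a subsequence that generates a Young measure (Theorem
\ref{thm.young}) and along which the associated functions $M_k$ converge weakly
in $\XX$ to some $M$. Then $y_k=u_k-M_k$ converges weakly in $L^4(Q)$ to
$y=\langle u\rangle-M$, and $\pa_ty=\Delta\bar z$. Only \eqref{2.cc} needs proof.

{\em Step 1.} We claim that
\begin{equation}\label{2.prod}
  B_k\rightharpoonup B\mbox{ in }\XX\quad\mbox{implies}\quad
  B_k\cdot z_k\to B\cdot\bar z\mbox{ in }\mathcal D'(Q).
\end{equation}
For $\psi\in C_c^\infty(0,T)$, the functions $\int_0^T\psi z_kdt$ are bounded in
$L^{4/3}(\dom)$, and their Laplacians $\int_0^T\psi D_{\tau_k}y_kdt$ are bounded
in $L^4(\dom)$ for large $k$. They therefore converge strongly in
$L^{4/3}_{\rm loc}(\dom)$. By density, this holds for all $\psi\in L^4(0,T)$.
Hence \eqref{2.prod} is true if $B_k$ and $B$ are replaced by their time averages
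over the intervals of a fixed partition of mesh $h$. This replacement changes
them by at most $Ch^{1/8}$ in $L^4(Q)$, uniformly in $k$, which proves the claim.

We apply \eqref{2.prod} to $B_k=f(\theta_k(x))$ with $f\in C(\Theta;\R^n)$ and
obtain $\langle f(\theta)\cdot(z-\bar z)\rangle=0$ a.e. Using a countable dense
set of $f$, we see that a.e.\ this holds for all continuous $f$, and then for all
bounded Borel $f$. This takes care of the term with $\bar u(\theta)$ in
\eqref{2.cc}.

{\em Step 2.} Fix $H$, a function $\zeta\in C_c^\infty(\dom)$, and a nonnegative
$\psi\in C_c^\infty(0,T)$. Let $J=(I-\Delta)^{-1}$ on $\R^d$ and $Y_k=\zeta y_k$.
Since $\zeta\Delta z=\Delta(\zeta z)-2\diver(z\otimes\na\zeta)+z\Delta\zeta$, we
have
$$
  \zeta z_k=K_k-D_{\tau_k}JY_k,\qquad
  K_k:=J\big((\zeta+\Delta\zeta)z_k-2\diver(z_k\otimes\na\zeta)\big).
$$
Let $Y$ and $K$ be defined in the same way from $y$ and $\bar z$. Then
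$K_k\rightharpoonup K$ in $L^{4/3}(0,T;W^{1,4/3}(\R^d))$. The functions $Y_k$ have
a common compact spatial support, are bounded in $L^4(Q)$, and have uniformly
bounded variation in time with values in $W^{-2,4/3}(\R^d)$. By Theorem
\ref{thm.simon}, $Y_k\to Y$ strongly in $L^4(0,T;W^{-1,4}(\R^d))$.

The quadratic form $q(Y)=\frac12(Y,HJY)$ is nonnegative, and $q(Y_k)\to q(Y)$ in
$L^1(0,T)$. By convexity, $(Y_k,HD_{\tau_k}JY_k)\ge D_{\tau_k}q(Y_k)$. For
$\tau_k=0$, and for the limit $Y$, equality holds in $\mathcal D'(0,T)$; this
follows by mollification in time, since $Y\in L^4$ and $\pa_tJY\in L^{4/3}$. We
infer that
$$
  \limsup_{k\to\infty}\int_Q\psi\zeta^2y_k\cdot Hz_k
  \le\int_0^T\big(\psi(Y,HK)+\psi'q(Y)\big)dt=\int_Q\psi\zeta^2y\cdot H\bar z .
$$
By \eqref{2.prod} with $B_k=HM_k$, we may replace $y_k$ by $u_k$ and $y$ by
$\langle u\rangle$. The integrand $u\cdot Hz$ is bounded below on the graph of
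$G$ by \eqref{2.kappa}. Lower semicontinuity (Theorem \ref{thm.young}) thus gives
$\langle u\cdot Hz\rangle\le\langle u\rangle\cdot H\bar z$ a.e. We apply this to
a countable dense set of matrices $H$. It then holds for all of them outside one
null set.
\end{proof}


\subsection{Exclusion of mixtures}\label{sec.mix}

\begin{lemma}[Case I]\label{lem.baire}
There is a dense $G_\delta$ set of functions
$\theta\in C(\overline\dom;[0,1])$ with the following property: for every $R>0$
and every $(u,z)\in\SOL(\theta,0,R)$, the value $u(x,t)$ is pure for a.e.\
$(x,t)\in Q$.
\end{lemma}

\begin{proof}
Fix $R,\delta>0$ and $\beta\in C_c(U;[0,1])$. The function
$\alpha(u,z)=\beta(z)\chi(1-\chi)$, extended by zero for $z\notin U$, is bounded
and continuous on the graph of $G$. Let $\mathcal A$ be the interior, in the
complete metric space $C(\overline\dom;[0,1])$, of the set of all $\theta$ such
that
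$$
  \int_Q\alpha(u,z)<\delta\quad\mbox{for all }(u,z)\in\SOL(\theta,0,R).
$$
It suffices to show that $\mathcal A$ is dense. Indeed, we can then intersect
these sets over $R\in\N$, $\delta=1/j$, and a sequence $\beta_l$ increasing to
$1$ on $U$, and apply Baire's theorem.

Let $\theta_0\in C(\overline\dom;(0,1))$, and let $\lambda\in(0,1)$ be so small
that $\lambda\le\theta_0\le1-\lambda$. Suppose that no element of $\mathcal A$ is
within distance $\lambda$ of $\theta_0$. Let $\xi:\R\to[-1,1]$ be a periodic
triangle wave; its values are uniformly distributed in $[-1,1]$. As
$\theta_0+\lambda\xi(kx_1)$ is not in $\mathcal A$, there are $\theta_k$ within
distance $1/k$ of it and $(u_k,z_k)\in\SOL(\theta_k,0,R)$ with
$\int_Q\alpha(u_k,z_k)\ge\delta$. The Young measure of Lemma \ref{lem.cc}
satisfies $\int_Q\langle\alpha\rangle\ge\delta$, and under it $\theta$ is
uniformly distributed in $[\theta_0(x)-\lambda,\theta_0(x)+\lambda]$.

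Fix $(x,t)$ outside a null set. Choose a pure element
$\bar u(\theta)\in G(\theta,\bar z)$, depending measurably on $\theta$, and set
$m=\langle\Lambda^2\rangle$. Then $\int_Qm\le C(R)$. Lemma \ref{lem.key} and
inequality \eqref{2.cc} with $H=H_{\theta_0(x)}$ give
\begin{align*}
  D:=\bigg\langle\frac{c_0r^2}{2\Lambda}+\Gamma\bigg\rangle
  &\le\big\langle(u-\bar u(\theta))\cdot(H_\theta-H_{\theta_0(x)})(z-\bar z)
  \big\rangle\\
  &\le C\lambda\langle\Lambda^{1/2}r\rangle\le C\lambda m^{1/2}D^{1/2}.
\end{align*}
Here $D$ is finite, because all integrands are bounded by $C\Lambda^2$. Thus
$D\le C\lambda^2m$.

Let $\rho_0>0$ be the minimum of $\rho$ on the support of $\beta$. We bound
$\langle\alpha\rangle$ by distinguishing three events, on each of which $z$
belongs to this support. In the first event, $r>\rho_0$. Then $r^2/\Lambda$ is
bounded below by a positive constant depending on $\beta$, as in \eqref{2.far},
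and this event has probability at most $C(\beta)D$. If $r\le\rho_0$, then
$z\in B(\bar z)$, and $\bar z$ lies in a compact subset of $U$ determined by
$\beta$, on which $\eta\ge\eta_0>0$. In the second event, $r\le\rho_0$ and
$$
  |F(\bar z)-\theta\eta(\bar z)|\le\lambda^{3/2}.
$$
Since $\theta$ is uniformly distributed, it has probability at most
$\lambda^{1/2}/\eta_0$. In the remaining event, $\bar\chi\in\{0,1\}$ implies that
$\alpha\le|\chi-\bar\chi|\le\lambda^{-3/2}\Gamma$. Altogether,
$$
  \langle\alpha\rangle\le C(\beta)D+\lambda^{1/2}/\eta_0+\lambda^{-3/2}D
  \le C(\beta)\lambda^{1/2}(1+m).
$$
Integration over $Q$ gives $\delta\le C(\beta,R)\lambda^{1/2}$, which is false
for small $\lambda$. Hence $\theta_0$ is in the closure of $\mathcal A$. Such
functions $\theta_0$ are dense.
\end{proof}

From now on, $\theta$ is a fixed function from this $G_\delta$ set in Case I.

\begin{lemma}[Case II]\label{lem.rough}
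If $a_0$ is rough and $z\in V$, then $G(a_0(x),z(x))$ is a singleton for a.e.\
$x\in\dom$.
\end{lemma}

\begin{proof}
Two distinct ground states at the same pressure have the same signs, by
\eqref{2.growth}. They therefore differ in some $w_i^2$. Thus the pairs $(b,z)$
with several ground states are covered by countably many closed sets $\Sigma$,
indexed by $i$, by $L\in\N$, and by rational numbers $p<p'$. The set $\Sigma$
consists of all $(b,z)$ for which $\WW_b(z)$ contains two elements of norm at
most $L$, one with $w_i^2\le p$ and one with $w_i^2\ge p'$.

Let $(b,z),(b',z')\in\Sigma$ with $b_i\ge b_i'$. Choose $w\in\WW_b(z)$ with
$w_i^2\ge p'$ and $w'\in\WW_{b'}(z')$ with $(w_i')^2\le p$, both of norm at most
$L$. Adding the two inequalities that express their optimality, we get
$$
  \frac12\sum_{j=1}^n(b_j-b_j')\big(w_j^2-(w_j')^2\big)\le(z-z')\cdot(w-w').
$$
Consequently,
$$
  (p'-p)|b_i-b_i'|\le4L|z-z'|+L^2\sum_{j\neq i}|b_j-b_j'|.
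$$
Up to a null set, $\dom$ is a countable union of measurable sets on each of which
the Sobolev function $z$ is Lipschitz \cite[Chapter 6]{EvGa92}. By Definition
\ref{def.rough}, each of them meets $\{x:(a_0(x),z(x))\in\Sigma\}$ in a null set.
\end{proof}

\begin{proposition}[Strong compactness]\label{prop.comp}
Let $\tau_k\to0$ and $(u_k,z_k)\in\SOL(\theta,\tau_k,R)$. In Case II, assume also
that $\|\na z_k\|_{L^2(Q)}\le R$. Then a subsequence converges in
$L^3(Q)\times L^1(Q)$ to a pair $(u,z)$ such that $u\in G(\theta,z)$ is pure
a.e.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem.cc} with $\theta_k=\theta$. In \eqref{2.cc}, we choose
$H=H_{\theta(x)}$ and any $\bar u\in G(\theta(x),\bar z)$. Then \eqref{2.key}
shows that $\langle r^2/\Lambda\rangle=0$. Hence $z_k\to\bar z$ in measure, and
the Young measure of $(u_k)$ is supported in the convex set
$G(\theta(x),\bar z)$. It follows that
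$(\langle u\rangle,\bar z)\in\SOL(\theta,0,R)$. By Lemma \ref{lem.baire} in Case
I, and by Lemma \ref{lem.rough} applied for a.e.\ $t$ in Case II, the barycenter
$\langle u\rangle$ is pure. It is thus an extreme point, so the Young measure is
a Dirac mass and $(u_k)$ converges in measure. The bounds in $L^4(Q)$ and
$L^{4/3}(Q)$ give the stated convergence.
\end{proof}


\subsection{Tightness}

\begin{lemma}\label{lem.tight}
The laws of $(u_N,z_N,v_N)$ are tight on $L^3(Q)\times L^1(Q)\times L^2(Q)$, and
$\|v_N-u_N\|_{L^2(Q)}\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\SOL_N=\SOL(\theta,T/N,R)$; in Case II we add the constraint
$\|\na z\|_{L^2(Q)}\le R$. Given $\delta>0$, identity \eqref{2.disc} and Lemma
\ref{lem.est} provide $R$ such that, for every $N$, the pair $(u_N,z_N)$ lies in
$\SOL_N$ with probability at least $1-\delta$. Each single law is tight, so there
are compact sets $\mathcal K_N\subset L^3(Q)\times L^1(Q)$ that contain
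$(u_N,z_N)$ with probability at least $1-\delta$. The union of the sets
$\SOL_N\cap\mathcal K_N$ is relatively compact. Indeed, a sequence in it has a
subsequence along which either $N$ is constant or $N\to\infty$, and in the second
case Proposition \ref{prop.comp} applies. This proves the tightness of
$(u_N,z_N)$.

Time translations are equicontinuous on compact subsets of $L^2(Q)$, and
$\tau\|u_N^0\|_2^2\to0$. Hence $u_N(\cdot-\tau)-u_N\to0$ in $L^2(Q)$ in
probability, and \eqref{2.est2} completes the proof.
\end{proof}


\subsection{Convergence of the approximate solutions}\label{sec.conv}

Let $\UU_0$ be a separable Hilbert space such that the embedding
$\UU\hookrightarrow\UU_0$ is Hilbert-Schmidt. By Lemma \ref{lem.tight} and the
theorems of Prokhorov and Skorokhod, we may pass to a subsequence and to another
probability space on which, with the laws unchanged,
$$
  (u_N,z_N,v_N,W_N)\to(u,z,u,W)\quad\mbox{a.s.\ in }
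  L^3(Q)\times L^1(Q)\times L^2(Q)\times C([0,T];\UU_0).
$$
The increments of $W_N$ after time $t$ are independent of the restriction of
$(v_N,W_N)$ to $[0,t]$. This property depends only on the law and passes to the
limit. Thus $W_N$ and $W$ are cylindrical Wiener processes for the augmented
filtrations generated by the restrictions of $(v_N,W_N)$ and $(u,W)$,
respectively. The limit of the averages of $u$ over $(t-h,t)$ is a predictable
version of $u$. Identity \eqref{2.disc}, with $M_N=\int_0^\cdot\sigma(v_N)dW_N$,
and the estimates of Lemma \ref{lem.est} also depend only on the law.

By Fatou's lemma, $u\in L^4(\Omega\times Q)$, and $\na z\in L^2(\Omega\times Q)$
in Case II. Moreover, for a.e.\ $\omega$, the norms in \eqref{2.est1} (and the
norm of $\na z_N$ in Case II) are bounded along a subsequence. Proposition
\ref{prop.comp} shows that $u$ is pure, so \eqref{2.pure} holds a.e. In
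particular, $z=P(u)$.

Since $\sigma$ is Lipschitz, $\sigma(v_N)\to\sigma(u)$ in
$L^2(0,T;\mathcal L_2(\UU;L^2(\dom)))$ a.s. By Lemma \ref{lem.dgt} and
\eqref{2.est2}, the right-hand side of
$$
  \Delta Z_N=u_N-u_N^0-\bar M_N
$$
converges in probability in $L^2(Q)$ to $u-u^0-\int_0^\cdot\sigma(u)dW$. The
Poincar\'e inequality gives $\|\na f\|_2\le C\|\Delta f\|_2$ for $f\in V$, so
$\na Z_N$ converges in $L^2(Q)$ as well. Finally,
$Z_N\to Z=\int_0^\cdot P(u)ds$ in $L^1(Q)$. Hence $Z(t)\in V$ and \eqref{1.weak}
holds for a.e.\ $(\omega,t)$. This proves the existence statements of Theorems
\ref{thm.ex} and \ref{thm.env}.


\subsection{Nonnegativity of the solutions}

Assume \eqref{1.sigma2} and $u_i^0\ge0$ for all $i$. It suffices to show that
both steps of the scheme preserve nonnegativity. The function
$\varphi(y)=(y^-)^3/(1+y^-)$, where $y^-=\max\{0,-y\}$, is of class $C^2$, has a
bounded second derivative, and satisfies $y^2|\varphi''(y)|\le C\varphi(y)$. If
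$u_{N,i}^m\ge0$, then It\^o's formula for \eqref{2.sde} and \eqref{1.sigma2} give
$$
  \E\int_\dom\varphi(v_{N,i}(t))dx
  \le C\int_{t_m}^t\E\int_\dom\varphi(v_{N,i}(s))dx\,ds .
$$
By Gronwall's lemma, $f_{N,i}^m\ge0$. Next, let $f_i\ge0$ in \eqref{2.step}.
Testing with $\min\{z_i,0\}$ yields $\int_{\{z_i<0\}}u_iz_i\,dx\le0$. Since $u_i$
and $z_i$ have the same sign, $u_i\ge0$ a.e. By induction, $u_N$ is nonnegative,
and so is its limit. The proof of Theorem \ref{thm.ex} is complete.


\subsection{Pathwise uniqueness}\label{sec.uniq}

Assume \eqref{1.sigma3}. Let $u$ and $\bar u$ be solutions in the class
\eqref{1.class} with the same datum, stochastic basis, and Wiener process. Set
$z=P(x,u)$ and $\bar z=P(x,\bar u)$. Where $\Phi(u)=\Phi^{**}(u)$, a supporting
plane of $\Phi^{**}$ at $u$ also supports $\Phi$. Therefore $u\in\WW(z)$, and
likewise $\bar u\in\WW(\bar z)$. The difference $y=u-\bar u$ has a continuous
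$V'$-valued version, which satisfies
$$
  dy=\Delta(z-\bar z)dt+(\sigma(u)-\sigma(\bar u))dW,\qquad y(0)=0.
$$
By \eqref{2.star}, \eqref{2.mono}, and Young's inequality, for a.e.\ $t$,
$$
  (\Delta(z-\bar z),y)_*\le\int_\dom\bigg(-\frac{c_0r^2}{\Lambda}+|[y]|r\bigg)dx
  \le C\|y\|_*^2\int_\dom\Lambda\,dx.
$$
The function $\gamma=C(1+\int_\dom\Lambda\,dx)$ belongs to $L^1(0,T)$ almost
surely. If $C$ is large, It\^o's formula and \eqref{1.sigma3} show that
$\exp(-\int_0^t\gamma\,ds)\|y(t)\|_*^2$ is a nonnegative local supermartingale.
It starts at zero, so $y=0$.

Now fix a stochastic basis with Wiener process $W$. The argument of section
\ref{sec.conv} applies jointly to two subsequences of $(u_N)$. Their limits are
solutions in the class \eqref{1.class} on a common basis with a common Wiener
process, and hence they coincide. By Lemma \ref{lem.gk}, the sequence $(u_N)$
converges in probability in $L^3(Q)$ on the original basis. As in section
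\ref{sec.conv}, the limit is a solution in the class \eqref{1.class}. This
finishes the proof of Theorem \ref{thm.env}.


\subsection{Random environments}

We prove Proposition \ref{prop.fbm}. The fields $g_i$ are centered, Gaussian, and
continuous, with $\E|g_i(x)-g_i(y)|^2=|x-y|^{2s}$. They are bounded on $\dom$, so
it suffices to exclude the inequality of Definition \ref{def.rough} for
$g=(g_1,\ldots,g_n)$ in place of $a_0$ and for $L\in\N$. For $x\in\dom$ and
$y\neq0$ in the unit ball $B_1$, set
$$
  \xi^k(x,y)=2^{ks}\big(g(x+2^{-k}y)-g(x)\big),\quad k\in\N.
$$
The components are independent, and
$$
  \E\,\xi_i^k\xi_i^{k+m}
  =\tfrac12|y|^{2s}2^{ms}\big(1+2^{-2ms}-(1-2^{-m})^{2s}\big)\to0
  \quad\mbox{as }m\to\infty.
$$
Thus $(\xi^k)_k$ is a stationary Gaussian sequence whose correlations tend to
zero, and it is ergodic. The event $|\xi_i^k|>L(1+\sum_{j\neq i}|\xi_j^k|)$ has a
probability $p(y)>0$. Let $\mu_k(x)$ be the measure of the set of $y\in B_1$ for
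which it occurs. By the ergodic theorem, Fubini's theorem, and dominated
convergence, almost surely the Ces\`aro means of $(\mu_k(x))_k$ converge to
$\int_{B_1}p\,dy>0$ for a.e.\ $x$ and for all $i$ and $L$.

If the inequality of Definition \ref{def.rough} held on a set $E$ of positive
measure, the event would fail whenever $x$ and $x+2^{-k}y$ belong to $E$. Then
$\mu_k(x)\to0$ at every density point $x\in E$, a contradiction. \qed


\begin{appendix}
\section{Some results from analysis and probability}\label{app}

The following facts on Young measures can be found in \cite[Section 3]{Mul99}.

\begin{theorem}[Young measures]\label{thm.young}
Let $\mathcal G\subset\R^l$ be closed, and let $f_k:Q\to\mathcal G$ be bounded in
$L^1(Q)$. A subsequence generates a measurable family of probability measures on
$\mathcal G$, with expectation $\langle\cdot\rangle$, such that the following
holds for continuous $g$ and bounded measurable $\phi\ge0$. If $g(f_k)$ is
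uniformly integrable, it converges weakly in $L^1(Q)$ to $\langle g\rangle$. If
$g$ is bounded below on $\mathcal G$, then
$\int_Q\phi\langle g\rangle\le\liminf_k\int_Q\phi g(f_k)$. A component of $f_k$
converges in measure if and only if the corresponding marginals are Dirac masses.
\end{theorem}

\begin{theorem}[Simon {\cite[Theorem 5]{Sim87}}]\label{thm.simon}
Let $X_0\subset X_1\subset X_2$ be Banach spaces with continuous embeddings, the
first one compact, and let $1\le p<\infty$. A bounded subset of $L^p(0,T;X_0)$ is
relatively compact in $L^p(0,T;X_1)$ if
$\|f(\cdot+h)-f\|_{L^p(0,T-h;X_2)}\to0$ as $h\to0$, uniformly for $f$ in this
set.
\end{theorem}

The translation condition holds if the set is also bounded in $BV(0,T;X_2)$.

\begin{lemma}[{\cite[Lemma 2.1]{DGT11}}]\label{lem.dgt}
Let $W_N$ and $W$ be cylindrical Wiener processes on $\UU$, defined on one
probability space, each with its own filtration. Let $\sigma_N$ and $\sigma$ be
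predictable for the respective filtrations, with values in
$\mathcal L_2(\UU;X)$, where $X$ is a separable Hilbert space. Suppose that
$W_N\to W$ in $C([0,T];\UU_0)$ and $\sigma_N\to\sigma$ in
$L^2(0,T;\mathcal L_2(\UU;X))$, both in probability. Then
$\int_0^\cdot\sigma_NdW_N\to\int_0^\cdot\sigma dW$ in $L^2(0,T;X)$ in
probability.
\end{lemma}

\begin{lemma}[Gy\"ongy-Krylov {\cite[Lemma 1.1]{GyKr96}}]\label{lem.gk}
A sequence of random variables with values in a Polish space converges in
probability if and only if every pair of subsequences has a further subsequence
whose joint laws converge weakly to a measure concentrated on the diagonal.
\end{lemma}

\end{appendix}


\end{document}
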